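\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\fe}{\mathbf f}
\newcommand{\he}{\mathbf h}
\newcommand{\ee}{\mathbf e}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\ov}{\boldsymbol\omega}
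\newcommand{\ph}{\boldsymbol\varphi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Helical solutions to the steady Navier--Stokes equations\\ in rough, unbounded and exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the nonhomogeneous boundary value problem for the steady Navier--Stokes equations with helical data in any helical domain whose complement has positive capacity. The boundary needs no regularity, the cross-section may be unbounded and infinitely connected, and the fluxes are arbitrary. Outside a helical obstacle we also allow an arbitrary flux to infinity. If the obstacle is a net sink, every axial velocity at infinity can be prescribed, with no smallness condition. If it is not, this statement is false.
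\end{abstract}

\section{Introduction}

Let $\Om$ be a three-dimensional domain. We study the problem
\begin{equation}\label{NS}
\begin{cases}
-\Delta\ue+(\ue\cdot\na)\ue+\na p=\fe&\text{in }\Om,\\
\dv\ue=0&\text{in }\Om,\\
\ue=\mathbf a&\text{on }\p\Om.
\end{cases}
\end{equation}
In a bounded domain, incompressibility forces
\begin{equation}\label{flux}
\int_{\p\Om}\mathbf a\cdot\mathbf n\,dS=0.
\end{equation}
Leray \cite{Le} solved \eqref{NS} when the flux through each boundary component is zero. Whether \eqref{flux} alone suffices is known as Leray's problem.

Korobkov, Pileckas and Russo answered it positively for plane and axially symmetric domains of class $C^2$ \cite{KPR15}, and later treated axially symmetric exterior domains \cite{KPR18}. Zhang \cite{Zh} recently extended \cite{KPR15} to bounded Lipschitz domains, with $\mathbf a\in W^{1/2,2}$ and $\fe\in W^{-1,2}$. His result does not cover helical flows.

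Fix a step $\sigma>0$ and put $\kappa=\sigma/2\pi$. The helical group acts on $\R^2\times\mathbb T_\sigma$, where $\mathbb T_\sigma=\R/\sigma\mathbb Z$, by
\[
S_\theta(x)=M(\theta)x+\kappa\theta\,\ee_z,\qquad
M(\theta)=\begin{pmatrix}\cos\theta&\sin\theta&0\\-\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix}.
\]
A function $\psi$ is \emph{helical} if $\psi\circ S_\theta=\psi$ for all $\theta$, and a field $\ue$ is helical if $\ue\circ S_\theta=M(\theta)\ue$. For a subset $E$ of the plane $x_3=0$, let $\widetilde E$ be the union of the orbits of its points. A \emph{helical domain} is a set $\Om=\widetilde\DD$, where the \emph{cross-section} $\DD\subset\R^2$ is open and connected. We use cylindrical coordinates $(r,\theta,z)$ and write $\Om_R=\Om\cap\{r<R\}$.

The closest earlier result is due to Korobkov, Lyu and Weng \cite{KLW}. They obtained a helical solution of \eqref{NS} under \eqref{flux} when $\DD$ is bounded and of class $C^2$, $\mathbf a\in W^{3/2,2}(\p\Om)$ and $\fe\in L^2(\Om)$. Their proof uses this regularity, both for estimates on $\p\Om$ and to apply a Morse--Sard theorem. Outside a circular cylinder, decaying solutions have been constructed by perturbing explicit flows with suction \cite{Hi,HH,LP}. We know of no earlier existence theorem for large helical data outside a general helical obstacle.

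Our only assumption on the domain is the following.
\begin{itemize}
\item[$(H_0)$] $\Om=\widetilde\DD$ is a helical domain, and $\R^2\setminus\DD$ has positive logarithmic capacity.
\end{itemize}
It holds whenever $\R^2\setminus\DD$ contains a nontrivial continuum. As usual for rough domains, the boundary value is given by a solenoidal field $\Ab$ in $\Om$. We always assume that $\Ab$ and $\fe$ are helical and that
\[
\dv\Ab=0,\qquad\na\Ab\in L^2(\Om),\qquad|\langle\fe,\ph\rangle|\le C\|\na\ph\|_{L^2}\quad\text{for }\ph\in C_c^\infty(\Om).
\]
In addition we impose one of two conditions, in which $2<q<\infty$ is arbitrary.
\begin{itemize}
\item[$(H_1)$] $(1+r)\Ab\in L^q(\Om)$.
\item[$(H_2)$] $\R^2\setminus\DD$ is bounded, $\Ab\in L^q(\Om_R)$ for every $R$, and there are $\alpha,c\in\R$ such that
\[
\Ab=\frac\alpha r\,\ee_r+c\,\ee_z,\qquad\fe=0\qquad\text{for large }r.
\]
\end{itemize}
Let $H(\Om)$ be the completion of the solenoidal fields of $C_c^\infty(\Om)$ in the norm $\|\na\cdot\|_{L^2}$. A \emph{weak solution} is a field $\ue\in\Ab+H(\Om)$ that satisfies the first equation of \eqref{NS} in distributions, with a pressure that is $\sigma$-periodic in $z$.

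\begin{theorem}\label{T1}
Under $(H_0)$ and $(H_1)$, problem \eqref{NS} has a helical weak solution. If $\DD$ is bounded, the set of all helical weak solutions is bounded in $W^{1,2}(\Om)$.
\end{theorem}

\begin{corollary}\label{C1}
Let $\DD$ be a bounded Lipschitz domain. For all helical $\mathbf a\in W^{1/2,2}(\p\Om)$ satisfying \eqref{flux} and all helical $\fe\in W^{-1,2}(\Om)$, problem \eqref{NS} has a helical solution in $W^{1,2}(\Om)$.
\end{corollary}

In an exterior domain \eqref{flux} is no longer needed, and one wants to prescribe the velocity at infinity. The only constant helical fields are the multiples of $\ee_z$.

\begin{theorem}\label{T2}
Assume $(H_0)$ and $(H_2)$.
\begin{itemize}
\item[(i)] If $\alpha<0$, then for every $c$ problem \eqref{NS} has a helical weak solution such that $\ue\to c\,\ee_z$ uniformly as $r\to\infty$.
\item[(ii)] If $\alpha\ge0$ and $c=0$, then \eqref{NS} has a helical weak solution. It tends uniformly to $c_*\ee_z$ for some $c_*\in\R$.
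\item[(iii)] For every $\alpha\ge0$ there are a smooth exterior domain and smooth data, with this value of $\alpha$, for which \eqref{NS} has exactly one helical solution with finite Dirichlet integral. So the limit at infinity cannot in general be prescribed when $\alpha\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
If $\DD$ is a Lipschitz exterior domain, then for every $c$, every helical $\mathbf a\in W^{1/2,2}(\p\Om)$ has an extension $\Ab$ as in $(H_2)$. Here $2\pi\sigma\alpha=-\int_{\p\Om}\mathbf a\cdot\mathbf n\,dS$, with $\mathbf n$ pointing out of $\Om$. Thus (i) and (ii) together cover all such boundary values. Leray's problem without symmetry is not settled here.
\end{remark}

We follow Leray's contradiction argument. It produces solutions with vanishing viscosity that converge to an Euler flow $\we$ with total head pressure $\Phi$. As in \cite{KPR15,KLW}, the contradiction comes from the elliptic equation for the head pressure, and as in \cite{KLW}, Bernoulli's law is not used.

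Instead of integrating over level sets, we test the equations with functions of the head pressure, a device familiar from \cite{FR}. We make these functions locally constant near $\p\Om$, so that only interior estimates are needed. Under $(H_1)$ this gives
\[
\int_\Om|\na(\Phi-t)_+|^2\le\int_\Om|\Ab|\,(\Phi-t)_+|\na\Phi|\qquad\text{for every }t\in\R.
\]
The classical proof of the weak maximum principle \cite[Theorem 8.1]{GT} then shows that $\Phi$ is constant, which contradicts the energy identity. For Theorem \ref{T2}(i) we must also show that the fluid arriving from infinity does not carry the largest head pressure. This is Lemma \ref{suction}, the second main step.

Section 2 collects facts on helical functions, on the extension of the boundary values and on averages over cylinders. Section 3 contains the proofs of the theorems.

\section{Preliminaries}

We write $B_\rho$ for the plane disc of radius $\rho$ centred at the origin, and $Z_\rho$ for the cylinder $\{r=\rho\}$. Let $V$ be the subspace of helical fields in $H(\Om)$, and $V_R$ the same space for $\Om_R$. Their elements are extended by zero. Averaging over the group shows that smooth, compactly supported, helical solenoidal fields are dense in these spaces. It also shows that a helical equation need only be tested with helical fields.

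\subsection{Helical Sobolev functions}

We identify a helical function or field with its restriction to the plane $x_3=0$. The local Sobolev norms of the two are equivalent, so the two-dimensional embedding theorems apply locally. For scalars, $\int_{\widetilde E}\psi\,dx=\sigma\int_E\psi\,dy$, and the plane gradient is bounded by the spatial one.

Condition $(H_0)$ gives (see \cite{Ma})
\begin{equation}\label{poin}
\|\varphi\|_{L^2(B_\rho)}\le C_\rho\|\na\varphi\|_{L^2(\R^2)},\qquad\varphi\in C_c^\infty(\DD).
\end{equation}
Let $2<m<\infty$, and let $E\subset\R^2$ be a bounded set of positive measure. The Sobolev--Poincar\'e inequality on dyadic discs gives, for large $\rho$,
\begin{equation}\label{dyad}
\|\psi\|_{L^m(B_\rho)}\le C\rho^{2/m}\log\rho\,\Big(\|\psi\|_{L^1(E)}+\sup_{2\le s\le\rho}s^{-2/m}\|\na\psi\|_{L^{2m/(m+2)}(B_s)}\Big).
\end{equation}
The supremum is at most $C\|\na\psi\|_{L^2}$. Hence
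\begin{equation}\label{weight}
\|\psi/(1+r)\|_{L^m(\R^2)}\le C\big(\|\na\psi\|_{L^2(\R^2)}+\|\psi\|_{L^1(E)}\big).
\end{equation}
Take $1/m+1/q=1/2$. If $\ve_k\rightharpoonup\ve$ in $V$, these bounds and Rellich's theorem show that
\begin{equation}\label{comp}
|\Ab|\,|\ve_k-\ve|\to0\quad\text{in }L^2(\Om)\text{ under }(H_1),\qquad\text{in every }L^2(\Om_R)\text{ under }(H_2).
\end{equation}

The next observation goes back to Amick \cite{Am}.

\begin{lemma}\label{curves}
Let $\Phi_k\rightharpoonup\Phi$ in $W^{1,3/2}_\loc(\DD)$. Let $\chi$ be smooth, with $\{\ell_1\le\chi\le\ell_2\}$ a compact subset of $\DD$. For almost every $\ell\in(\ell_1,\ell_2)$, the set $\{\chi=\ell\}$ is a finite union of smooth closed curves, $\Phi$ is absolutely continuous on them, and a subsequence of $\Phi_k$ converges to $\Phi$ uniformly on them.
\end{lemma}

\begin{proof}
Almost every $\ell$ is a regular value. By the coarea formula, along a subsequence, $\Phi_k\to\Phi$ in $L^1(\{\chi=\ell\})$ for almost every $\ell$. By Fatou's lemma, for almost every $\ell$ a further subsequence is bounded in $W^{1,3/2}(\{\chi=\ell\})$. This space embeds compactly in the continuous functions.
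\end{proof}

\subsection{Extension of boundary values}

In the setting of Corollary \ref{C1}, solving the divergence equation \cite[Chapter III]{Ga} gives a solenoidal extension of $\mathbf a$ in $W^{1,2}(\Om)\subset L^6(\Om)$. Its average over the group satisfies $(H_1)$, so the corollary follows from Theorem \ref{T1}. For Remark \ref{R1}, do the same in $\Om_R$ with the value $\alpha\ee_r/R+c\,\ee_z$ on $Z_R$.

Put
\[
\fe_\Ab=\fe-\curl\curl\Ab+\Ab\times\curl\Ab.
\]
By \eqref{poin} and \eqref{weight}, $|\langle\fe_\Ab,\ph\rangle|\le C\|\na\ph\|_{L^2}$. Adding an element of $V$ to $\Ab$ does not change the problem. We use this freedom to remove the roughness of the force. A different correction serves the same purpose in \cite{Zh}.

\begin{lemma}\label{ext}
After adding an element of $V$ to $\Ab$, and keeping $(H_1)$ or $(H_2)$, we may assume that
\[
\fe_\Ab=\he+\na Q,\qquad\he,Q\in L^2_\loc(\Om)\ \text{ helical}.
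\]
Under $(H_2)$, both $\he$ and $Q$ vanish for large $r$.
\end{lemma}

\begin{proof}
Write $\fe_\Ab=\sum\mathbf g_j$ as a locally finite sum of helical elements of $W^{-1,2}$ with compact support in $\Om$. Let $N_j$ be a radial function on $\R^3$ with small support, smooth away from $0$ and equal to $-|x|/8\pi$ near $0$. Then $\Delta^2N_j$ is the Dirac mass plus a smooth function, and convolution with $N_j$ maps $W^{-1,2}$ to $W^{3,2}$.

Let $\mathbf g_j'$ be a radial mollification of $\mathbf g_j$, and set
\[
\Bb_j=\curl\curl\big(N_j*(\mathbf g_j-\mathbf g_j')\big).
\]
This field is helical, solenoidal and compactly supported in $\Om$. Moreover $\mathbf g_j-\curl\curl\Bb_j$ is a smooth field plus a gradient. We can make $\|\Bb_j\|_{W^{1,2}}$ as small as we wish and keep the supports locally finite. So we obtain $\Bb=\sum\Bb_j\in V$ with $(1+r)\Bb\in L^q$ such that $\fe_\Ab-\curl\curl\Bb$ is a smooth field plus a gradient. Under $(H_2)$, all these objects vanish for large $r$.

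Now
\[
\fe_{\Ab+\Bb}=(\fe_\Ab-\curl\curl\Bb)+\Ab\times\curl\Bb+\Bb\times\curl\Ab+\Bb\times\curl\Bb,
\]
and this lies in $L^{3/2}_\loc$ up to a gradient. Repeat the construction with $\Ab+\Bb$ in place of $\Ab$. By interior regularity the new $\Bb$ lies in $W^{2,3/2}_\loc$. Being helical, it lies in $W^{1,6}_\loc\cap L^\infty_\loc$. So this time the three products are in $L^2_\loc$. Finally, $\na Q\in W^{-1,2}_\loc$ implies $Q\in L^2_\loc$.
\end{proof}

From now on $\Ab$ is chosen in this way. Under $(H_2)$ we fix $\rho_0\ge2$ such that the region $r\ge\rho_0-1$ lies in $\Om$, and there $\fe,\he,Q$ vanish and $\Ab=\alpha\ee_r/r+c\,\ee_z$.

\subsection{Averages over cylinders}

For a helical scalar $\psi$, let $\ol\psi(r)$ be its mean over $Z_r$. The function $\psi$ takes the same values, and has the same mean, on every vertical circle of $Z_r$. The cylindrical components of a helical field $\Ub$ are helical scalars. Let $\Ub^\circ$ be $\Ub$ minus its average in $z$. Then
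\begin{equation}\label{wirt}
\ol{|\Ub^\circ|^2}\le\kappa^2\,\ol{|\p_z\Ub|^2},\qquad
(\ol U_\theta')^2+\ol U_\theta^2/r^2\le\ol{|\na\Ub|^2}.
\end{equation}
The first inequality is Wirtinger's; compare its use for helical flows in \cite{HWX}. The second follows by averaging the entries $\p_rU_\theta$ and $(\p_\theta U_r-U_\theta)/r$ of $\na\Ub$. It says that $\ol U_\theta$ is a $W^{1,2}$ function of $\log r$.

Suppose that in an annular region $\Ub$ is a helical solution of
\begin{equation}\label{U}
\curl\curl\Ub+\na P=\Ub\times\curl\Ub,\qquad\dv\Ub=0,\qquad\ol U_r=-\beta/r,
\end{equation}
with $P$ helical. This is \eqref{NS} with $\fe=0$ and $P=p+\frac12|\Ub|^2$. Taking the divergence gives the well-known identity (see \cite{GW})
\begin{equation}\label{head}
\Delta P-\Ub\cdot\na P=|\curl\Ub|^2.
\end{equation}
Put $L=r\ol U_\theta$, $\tau_z=r\,\ol{U_r^\circ U_z^\circ}$ and $\tau_\theta=r\,\ol{U_r^\circ U_\theta^\circ}$. Averaging the three components of \eqref{U} shows that $\mu=r\,\ol{U_rU_z}-r\ol U_z'$ is constant, and that
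\begin{align}
r\ol U_z'&=-\beta\ol U_z+\tau_z-\mu,\label{axial}\\
rL'&=(2-\beta)L+r\tau_\theta+{\rm const},\label{swirl}\\
\ol P'&=LL'/r^2+\ol U_z\ol U_z'+\ol{(\Ub^\circ\times\curl\Ub^\circ)_r}.\label{radial}
\end{align}
By \eqref{wirt}, for any radii $r_1<r_2$,
\begin{equation}\label{stress}
\int_{r_1}^{r_2}(|\tau_z|+|\tau_\theta|)\,dr\le C\int_{r_1<r<r_2}|\p_z\Ub|^2\,dx.
\end{equation}

\begin{lemma}\label{limit}
Suppose that \eqref{U} holds for $r>\rho$ and that $\na\Ub\in L^2$. Then $\Ub\to c_*\ee_z$ uniformly as $r\to\infty$, for some $c_*\in\R$. If $\beta\ne0$, then $c_*=-\mu/\beta$.
\end{lemma}

\begin{proof}
We have $\tau_z\in L^1(dr)$ and $\ol U_z=O(\sqrt{\log r})$. If $\beta=0$, then \eqref{axial} forces $\mu=0$, and $\ol U_z$ converges.

If $\beta\ne0$, the function $y=\ol U_z+\mu/\beta$ satisfies $(r^\beta y)'=r^{\beta-1}\tau_z$. Integrate from a fixed radius if $\beta>0$, and from infinity if $\beta<0$. In both cases $y\to0$.

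By \eqref{wirt}, $\ol U_\theta\to0$. So the $W^{1,2}$ norm of $\Ub-c_*\ee_z$ on a unit ball tends to zero as the ball goes to infinity. Interior regularity makes the convergence uniform.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Until the last subsection we assume $(H_0)$ and either $(H_1)$ or $(H_2)$. Under $(H_2)$ we assume that $c=0$ if $\alpha\ge0$.

\subsection{Contradiction argument}

For $\la\in[0,1]$ we look for $\hat\ve\in V_R$ such that, for all $\ph\in V_R$,
\begin{equation}\label{approx}
\int\curl\hat\ve\cdot\curl\ph=\la\int\big((\hat\ve+\Ab)\times\curl\hat\ve+\hat\ve\times\curl\Ab\big)\cdot\ph+\la\langle\fe_\Ab,\ph\rangle.
\end{equation}
For $\la=1$ this says that $\Ab+\hat\ve$ is a weak solution in $\Om_R$. On $V_R$ we have $\|\curl\ph\|_{L^2}=\|\na\ph\|_{L^2}$, and $V_R$ embeds compactly in every $L^m$ with $m<\infty$. Hence \eqref{approx} has the form $\hat\ve=\la\mathcal T\hat\ve$ with $\mathcal T$ continuous and compact.

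\begin{proposition}\label{apriori}
There is $J_0>0$ such that, for all sufficiently large $R$ and all $\la\in[0,1]$, no solution of \eqref{approx} has $\|\na\hat\ve\|_{L^2}=J_0$. Under $(H_1)$, all these solutions satisfy $\|\na\hat\ve\|_{L^2}<J_0$.
\end{proposition}

Suppose that this is false. Then there are solutions $\hat\ve_k$, with parameters $\la_k>0$ and $R_k\to\infty$, such that $J_k=\|\na\hat\ve_k\|_{L^2}\to\infty$. Under $(H_2)$ we may take $J_k=k$ and choose $R_k$ \emph{as large as we like in terms of $J_k$}. Put
\[
\e_k=1/J_k,\qquad\nu_k=\e_k/\la_k,\qquad\ve_k=\e_k\hat\ve_k,\qquad\ov_k=\curl\ve_k.
\]
Then $\|\ov_k\|_{L^2}=1$, and there is a helical function $\Phi_k$ such that, in $\Om_{R_k}$,
\begin{equation}\label{scaled}
\nu_k\curl\ov_k+\na\Phi_k=\ve_k\times\ov_k+\Yb_k,\qquad
\Yb_k=\e_k\Ab\times\ov_k+\e_k\ve_k\times\curl\Ab+\e_k^2\he.
\end{equation}
Taking $\ph=\hat\ve_k$ in \eqref{approx} gives the energy identity
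\begin{equation}\label{energy}
1=\int|\ov_k|^2=-\la_k\int\Ab\cdot(\ve_k\times\ov_k)+O(\e_k).
\end{equation}

The last integral is bounded. Under $(H_1)$ this follows from \eqref{weight}. Under $(H_2)$, fix $s\ge\rho_0$ and drop the index $k$. Since $\ve\times\ov=\frac12\na|\ve|^2-(\ve\cdot\na)\ve$ and $\ve=0$ on $Z_R$,
\begin{align}
\int_{r>s}\Ab\cdot(\ve\times\ov)&=2\pi\sigma\alpha\int_s^R\ol{(\ve\times\ov)_r}\,dr+c\int_{Z_s}v_rv_z\,dS,\label{far1}\\
\int_s^R\ol{(\ve\times\ov)_r}\,dr&=\ol{v_r^2}(s)-\tfrac12\ol{|\ve|^2}(s)+\int_s^R\big(\ol{v_\theta^2}-\ol{v_r^2}\big)\frac{dr}r.\label{far2}
\end{align}
We have $\ol v_r=0$, so these expressions are bounded by \eqref{wirt} and \eqref{poin}.

It follows that $\la_k\ge\la_*>0$ for large $k$, where $\la_*$ does not depend on the choice of $R_k$. Thus $\e_k\le\nu_k\le\e_k/\la_*$. Passing to a subsequence, we may assume that $\la_k\to\la_0>0$ and $\ve_k\rightharpoonup\we$ in $V$. We write $\ov=\curl\we$.

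\subsection{Euler equations}

The right-hand side of \eqref{scaled} is bounded in $L^{3/2}_\loc(\Om)$. The interior estimates for the Stokes system \cite[Section IV.4]{Ga} give, for every $G\Subset\Om$ and large $k$,
\[
\nu_k\|\ve_k\|_{W^{2,3/2}(G)}+\|\na\Phi_k\|_{L^{3/2}(G)}\le C(G).
\]
By helical symmetry, $\|\ve_k\|_{W^{1,6}(G)}\le C\nu_k^{-1}$. Interpolation with the $W^{1,2}$ bound gives
\[
\|\ve_k\|_{L^\infty(G)}+\|\na\ve_k\|_{L^4(G)}\le C\nu_k^{-3/4}.
\]
Consequently
\begin{equation}\label{Y}
\|\Yb_k\|_{L^2(G)}\le C\nu_k^{1/4}\to0.
\end{equation}
For fixed $k$ the right-hand side of \eqref{scaled} is now in $L^2_\loc$, so $\ov_k$ and $\Phi_k$ belong to $W^{1,2}_\loc$.

Normalize $\Phi_k$ to have mean zero on a fixed disc in $\DD$. Along a subsequence, $\Phi_k\to\Phi$ weakly in $W^{1,3/2}_\loc(\Om)$ and almost everywhere. The limit satisfies the Euler equations
\begin{equation}\label{euler}
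\na\Phi=\we\times\ov\quad\text{in }\Om.
\end{equation}

The pressure $p=\Phi-\frac12|\we|^2$ satisfies $\Delta p=-\p_iw_j\,\p_jw_i$. The right-hand side belongs locally to the Hardy space by the div-curl theorem \cite{CLMS}, so $p\in W^{2,1}_\loc(\Om)$; see \cite[Section 5.2]{KPR13}. Since $p$ is helical and $W^{2,1}_\loc(\R^2)\subset C(\R^2)$, it is continuous. Hence $\we$ is locally bounded on $\{\Phi<M\}$, and \eqref{euler} gives
\begin{equation}\label{trunc}
\Phi^M:=\min(\Phi,M)\in W^{1,2}_\loc(\DD)\qquad\text{for every }M\in\R.
\end{equation}

The next lemma takes the place of boundary regularity.

\begin{lemma}\label{cut}
Let $K\subset\DD$ be compact, $M\in\R$ and $\eta>0$. There is $\chi\in C_c^\infty(\DD)$ such that $0\le\chi\le1$, $\chi=1$ near $K$, and $\int_\DD|\na\chi|\,|\na\Phi^M|\,dy<\eta$.
\end{lemma}

\begin{proof}
The function $|\we|$ belongs to the closure of $C_c^\infty(\DD)$ in the plane Dirichlet norm. This closure also contains a smooth function $W_0$ that is positive on $\DD$, namely a sum of small bumps. Put $W=|\we|+W_0$. Choose $\varphi_j\in C_c^\infty(\DD)$ converging to $W$ in the Dirichlet norm and almost everywhere. Choose $\vartheta\in C_c^\infty(\DD)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $K$.

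The function $\chi_j=\min(1,\vartheta+2\varphi_j^+/W)$ lies in $W^{1,2}$ and has compact support in $\DD$. It satisfies
\[
W|\na\chi_j|\le\big(W|\na\vartheta|+2|\na\varphi_j|+|\na W|\big)\mathbf 1_{\{\varphi_j<W/2\}}.
\]
The indicator tends to zero almost everywhere in $\DD$, so $W\na\chi_j\to0$ in $L^2(\DD)$. Since $|\na\Phi|\le W|\ov|$, we get $\int|\na\chi_j||\na\Phi^M|\,dy\to0$. Fix a large $j$ and mollify $\chi_j$. By \eqref{trunc}, this changes the integral arbitrarily little.
\end{proof}

\subsection{The head pressure far from the obstacle}

In this subsection we assume $(H_2)$. If $\hat\ve$ solves \eqref{approx}, then $\Ub=\la(\Ab+\hat\ve)$ is a smooth solution of \eqref{U} in $\rho_0\le r\le R$. Here $\beta=-\la\alpha$, and $\Ub=\la\Ab$ on $Z_R$. For the sequence above,
\[
P=\Phi_k/\nu_k^2,\qquad\curl\Ub=\ov_k/\nu_k.
\]
Since $\curl\curl\Ub$ has zero flux through $Z_R$, equation \eqref{U} gives
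\begin{equation}\label{normal}
\int_{Z_R}\p_rP\,dS=2\pi\sigma\la c\,R\,\ol U_z'(R).
\end{equation}

\begin{lemma}\label{outer}
Fix $J$ and $\la_*>0$. The following hold as $R\to\infty$, uniformly over all solutions of \eqref{approx} with $\|\na\hat\ve\|_{L^2}\le J$ and $\la\ge\la_*$. The oscillation of $P$ in $\{R-2\le r\le R\}$ tends to zero. If $\alpha<0$, then also $R\,\ol U_z'(R)\to0$ and $\mu/\beta+\la c\to0$.
\end{lemma}

\begin{proof}
A ball of fixed size centred on $Z_R$ has at least $C^{-1}R$ disjoint images under the helical group. So the Dirichlet integral of $\hat\ve$ over it is at most $CJ^2/R$. Also $\hat\ve=0$ on $Z_R$, the field $\Ab$ is bounded there, and its derivatives tend to zero. Local boundary regularity \cite[Section IV.5]{Ga} shows that $\na P\to0$ uniformly in $R-2\le r\le R$. Since $P$ is helical, this proves the first claim.

Let $\alpha<0$, so that $\beta\ge\la_*|\alpha|$. Averaging the definition of $\mu$ over $\rho_0<r<\rho_0+1$ gives $|\mu|\le C(J)$. For $y=\ol U_z+\mu/\beta$, \eqref{axial} and \eqref{stress} give
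\[
|y(R)|\le(\rho_0/R)^\beta|y(\rho_0)|+\int_{\rho_0}^R(r/R)^\beta|\tau_z|\frac{dr}r\le C(J)R^{-\min(\beta,1)}.
\]
Finally, $y(R)=\la c+\mu/\beta$, and $R\,\ol U_z'(R)=-\beta y(R)$ because $\tau_z(R)=0$.
\end{proof}

We now fix $R_k$ so large that, for the $k$-th solution,
\begin{equation}\label{choice}
\osc_{R-2\le r\le R}P\le1,\qquad\Big|\int_{Z_R}\p_rP\,dS\Big|\le2\pi\sigma|\beta|.
\end{equation}
When $\alpha\ge0$ the integral is zero by \eqref{normal}, since then $c=0$.

\begin{lemma}\label{suction}
Let $\alpha<0$. For every fixed $s\ge\rho_0$,
\[
\max_{s\le r\le R_k}\Phi_k\le\max_{Z_s}\Phi_k+o(1)\qquad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{head}, $\Phi_k$ obeys the maximum principle. So if the lemma fails, there is $\eta>0$ such that $\max_{Z_{R_k}}\Phi_k\ge\max_{Z_s}\Phi_k+\eta$ along a subsequence. We drop the index $k$ and take $k$ large. Constants may depend on $s$ and $\eta$, but not on $k$. Recall that $\la_*|\alpha|\le\beta\le|\alpha|$. Put
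\[
\Psi=1+\max_{Z_R}P-P,\qquad T=\eta/\nu^2\ge\eta\la_*^2J^2.
\]
In $s\le r\le R$ we have $\Delta\Psi-\Ub\cdot\na\Psi=-|\curl\Ub|^2$. Moreover $\Psi>T$ on $Z_s$, $\Psi\ge1$ on $Z_R$, and $\Psi\le2$ for $R-2\le r\le R$.

\smallskip
\emph{Step 1: $\Psi$ cannot decrease too fast.}
Let $g$ be Lipschitz and nonincreasing, constant on $(-\infty,2]$ and zero on $[T,\infty)$. Put $G(t)=\int_t^\infty g$. Multiplying the equation by $g(\Psi)$ and using \eqref{choice}, we find
\begin{equation}\label{S1}
\begin{split}
\int\big(g(\Psi)|\curl\Ub|^2+|g'(\Psi)||\na\Psi|^2\big)
&=2\pi\sigma\beta\,\ol{G(\Psi)}(R)-g(2)\int_{Z_R}\p_r\Psi\,dS\\
&\le2\pi\sigma\beta\int_0^\infty g(t)\,dt.
\end{split}
\end{equation}
The choice $g(t)=\big(1/\max(t,t')-1/t''\big)_+$ gives
\begin{equation}\label{S2}
\int_{t'<\Psi<t''}|\na\log\Psi|^2\le2\pi\sigma\beta\log(t''/t'),\qquad2\le t'<t''\le T.
\end{equation}

For $2<t\le T$, let $r(t)$ be the largest radius such that $\Psi\ge t$ on $Z_{r(t)}$. Then $s\le r(t)<R-2$. By the minimum principle, $\Psi\ge t$ for $s\le r\le r(t)$.

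Let $2<t\le T/3$. Suppose that $r>r(t)$ and $\max_{Z_r}\Psi>2t$. Then $\Psi$ takes all values in $[t,2t]$ on every vertical circle of $Z_r$, so
\[
\int_{Z_r\cap\{t<\Psi<2t\}}|\na\log\Psi|^2\,dS\ge2\pi r(\log2)^2/\sigma.
\]
By \eqref{S2}, the set of such radii satisfies $\int r\,dr\le\sigma^2|\alpha|/\log2$. Fix $\rho_*>\max(s,\sigma^2|\alpha|/\log2)$. We can then choose a radius $\rho(t)$ such that
\begin{equation}\label{good}
0<\rho(t)-\max(r(t),\rho_*)<1,\qquad\Psi\le2t\ \text{ on }Z_{\rho(t)}.
\end{equation}

Take $g=1$ on $(-\infty,2t]$, $g=0$ on $[3t,\infty)$, and $g$ linear in between. Repeat the computation \eqref{S1} with the multiplier equal to $g(\Psi)$ for $r<\rho(t)$ and to $1$ for $r>\rho(t)$. In the latter region, replace $G$ by the affine function that agrees with it on $(-\infty,2t]$. The two definitions match on $Z_{\rho(t)}$, and the boundary terms are unchanged. Hence
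\begin{equation}\label{S3}
\int_{r>\rho(t)}|\curl\Ub|^2\le Ct.
\end{equation}

If $2t<t'\le T$, then $r(t')<\rho(t)$. Truncate $\log\Psi$ at the levels $\log2t$ and $\log t'$. Its Dirichlet integral between $Z_{r(t')}$ and $Z_{\rho(t)}$ is at least $2\pi\sigma\log^2(t'/2t)/\log(\rho(t)/r(t'))$. Comparison with \eqref{S2} gives
\begin{equation}\label{S4}
\rho(t)\ge(t'/2t)^{1/\beta}\,r(t').
\end{equation}

\smallskip
\emph{Step 2: a distant region where the flow is almost radially symmetric.}
Put $t_0=c^2+4$, $t_1=2\cdot4^{|\alpha|}t_0$ and $\rho=2\rho(t_1)$. By \eqref{S4} with $t'=T$, the radii $\rho(t_0)$ and $\rho(t_1)$ are at least $C^{-1}J^{2/\beta}$. In particular they tend to infinity, and $\rho(t_i)<r(t_i)+1$. By \eqref{S4} again, $\rho(t_0)\ge4r(t_1)$. Therefore $\rho\le r(t_0)$, and we have
\begin{equation}\label{S5}
\rho\ge C^{-1}J^{2/\beta},\qquad\Psi\ge t_0\ \text{ on }Z_\rho,\qquad\int_{r>\rho/2}|\curl\Ub|^2\le C.
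\end{equation}

The field $\Ub^\circ$ is solenoidal and vanishes on $Z_R$. Let $\zeta(r)=0$ for $r\le\rho/2$, let $\zeta(r)=\min(1,e^{(r-\rho)/4\kappa})$ for $r\ge\rho/2+1$, and let $\zeta$ be linear in between. Then
\[
\int|\na(\zeta\Ub^\circ)|^2=\int\big(|\curl(\zeta\Ub^\circ)|^2+|\dv(\zeta\Ub^\circ)|^2\big)
\le2\int\zeta^2|\curl\Ub|^2+2\int\zeta'^2|\Ub^\circ|^2.
\]
By \eqref{wirt}, the last term is at most $\frac18\int|\p_z(\zeta\Ub^\circ)|^2+Ce^{-\rho/4\kappa}J^2$. With \eqref{S5} this gives
\begin{equation}\label{S6}
\int_{r>\rho}|\na\Ub^\circ|^2\le C.
\end{equation}

Integrate \eqref{radial} from $\rho$ to $R$. Since $\ol U_z(R)=\la c$, \eqref{S5} and \eqref{S6} give
\[
t_0-2\le\ol P(R)-\ol P(\rho)\le\int_\rho^R\frac{LL'}{r^2}\,dr+\frac{c^2}2+\frac C\rho.
\]
Thus, for large $k$,
\begin{equation}\label{S7}
\int_\rho^R\frac{LL'}{r^2}\,dr\ge1.
\end{equation}

\smallskip
\emph{Step 3: the swirl cannot produce \eqref{S7}.}
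We have $L(R)=0$. Write $L=L_1+L_2$, where
\[
L_1(r)=L(\rho)\,\frac{r^{2-\beta}-R^{2-\beta}}{\rho^{2-\beta}-R^{2-\beta}},
\]
with logarithms in place of powers if $\beta=2$. Then $L_2$ solves \eqref{swirl} with another constant and vanishes at $\rho$ and at $R$.

Let $y$ solve $ry'=(2-\beta)y+r\tau_\theta$, with $y(\rho)=0$ if $\beta\ge2$ and $y(R)=0$ if $\beta<2$. In both cases $|y|\le\int_\rho^R|\tau_\theta|\,dr\le C$, by \eqref{stress} and \eqref{S6}. The difference $L_2-y$ is monotone, so it is bounded by its values at the endpoints. Hence $|L_2|\le C$.

Put $a=|L(\rho)|/\rho$. Integrating by parts and using $|L_1|\le a\rho$, we obtain
\begin{equation}\label{S8}
\int_\rho^R\frac{LL'}{r^2}\,dr=\int_\rho^R\frac{L_1L_1'}{r^2}\,dr+\int_\rho^R\frac{2L_1L_2+L_2^2}{r^3}\,dr
\le\int_\rho^R\frac{L_1L_1'}{r^2}\,dr+\frac{Ca}\rho+\frac C{\rho^2}.
\end{equation}
Note that $L_1L_1'\le0$.

Suppose that $\beta\ge3$. Then $|L_1|\le a\rho^2/r$, so
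\[
\int_\rho^R\frac{L_1L_1'}{r^2}\,dr=-\frac{a^2}2+\int_\rho^R\frac{L_1^2}{r^3}\,dr\le-\frac{a^2}4.
\]
The right-hand side of \eqref{S8} is then at most $C/\rho^2$, which contradicts \eqref{S7}.

Suppose that $\beta<3$. Then $\rho\ge C^{-1}J^{2/3}$. Put $r_1=\rho(J^{6/5})$. By \eqref{S4} with $t=t_1$ and $t'=J^{6/5}$, and by \eqref{good}, we have $r_1\le C\rho J^{-2/5}$. By \eqref{wirt}, $|L(r_1)|\le CJr_1$. Since $L'=r\,\ol{(\curl\Ub)_z}$, estimate \eqref{S3} gives
\[
|L(\rho)|\le CJr_1+C\rho\Big(\int_{r>r_1}|\curl\Ub|^2\Big)^{1/2}\le C\rho J^{3/5}.
\]
So $a/\rho\le CJ^{3/5-2/3}\to0$. Again \eqref{S8} contradicts \eqref{S7}.
\end{proof}

By Lemmas \ref{curves} and \ref{suction}, if $\alpha<0$, then for almost every $\rho>\rho_0$,
\begin{equation}\label{maxlim}
\Phi\le\max_{Z_\rho}\Phi\qquad\text{almost everywhere in }\{r>\rho\}.
\end{equation}

\begin{lemma}\label{sink}
Let $s\ge\rho_0$, and suppose that $\Phi_k\to\Phi$ uniformly on $Z_s$ along a subsequence. Along that subsequence,
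\begin{equation}\label{sinkineq}
\liminf\int_{r>s}\big(|\ov_k|^2+\la_k\Ab\cdot(\ve_k\times\ov_k)\big)\ge-2\pi\sigma|\alpha|\osc_{Z_s}\Phi.
\end{equation}
If $\alpha<0$, this remains true without the term $|\ov_k|^2$.
\end{lemma}

\begin{proof}
By \eqref{euler}, $r\,\ol{w_rw_z}$ is constant for $r\ge\rho_0$. It is integrable in $r$, by \eqref{wirt} and $\ol w_r=0$, so it is zero. Thus the last term of \eqref{far1} tends to zero. The radial component of \eqref{scaled} gives $\ol\Phi_k'=\ol{(\ve_k\times\ov_k)_r}+\e_kc\,\ol v_{k,z}'$. Therefore
\begin{equation}\label{far3}
\int_{r>s}\Ab\cdot(\ve_k\times\ov_k)=2\pi\sigma\alpha\big(\ol\Phi_k(R_k)-\ol\Phi_k(s)\big)+o(1).
\end{equation}
For $\alpha<0$ the claim now follows from Lemma \ref{suction}.

Let $\alpha\ge0$, and put $m_k=\min_{Z_s}\Phi_k$. By \eqref{far3} it suffices to prove that
\begin{equation}\label{far4}
\int_{r>s}|\ov_k|^2\ge2\pi\sigma\la_k\alpha\big(m_k-\ol\Phi_k(R_k)\big)-o(1).
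\end{equation}
If $\max_{Z_{R_k}}\Phi_k\ge m_k$, this is clear, because $\osc_{Z_{R_k}}\Phi_k\le\nu_k^2$ by \eqref{choice}.

Otherwise multiply the equation $\Delta\Phi_k-\Ub\cdot\na\Phi_k=|\ov_k|^2$ by $\min\big((m_k-\Phi_k)_+/\delta,1\big)$. For small $\delta$ this multiplier is $0$ on $Z_s$ and $1$ on $Z_{R_k}$. The Laplacian contributes a nonnegative amount, since \eqref{normal} vanishes. As $\delta\to0$, the drift term tends to $\int_{Z_{R_k}}(m_k-\Phi_k)U_r\,dS$. This gives \eqref{far4}.
\end{proof}

\subsection{Obtaining a contradiction}

We now treat both hypotheses together. Put $b=|\Ab|$ under $(H_1)$, and $b=|\Ab|\mathbf 1_{\{r<\rho_0+1\}}$ under $(H_2)$. In both cases $(1+r)b\in L^q(\Om)$. Under $(H_2)$, let $\Lambda$ be the plane annulus $\{\rho_0<r<\rho_0+1\}$. Under $(H_1)$, all terms involving $\Lambda$ are to be omitted.

\begin{lemma}\label{key}
For every $t\in\R$, the function $\psi_t=(\Phi-t)_+$ has an extension to $\R^2$ whose gradient lies in $L^2$ and vanishes almost everywhere outside $\DD$. Moreover, with $C$ independent of $t$,
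\begin{equation}\label{keyineq}
\int_\Om|\na\psi_t|^2\le\int_\Om b\,\psi_t|\na\psi_t|+C\|\psi_t\|_{W^{1,1}(\Lambda)}^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta,\eta>0$ and a connected compact set $K\subset\DD$. Under $(H_2)$ let $K\supset\ol\Lambda$. Put $M=t+\delta$.

\smallskip
\emph{Step 1: the multiplier.}
Take $\chi$ from Lemma \ref{cut}. By the coarea formula and Lemma \ref{curves}, there is a regular value $\ell\in(0,1)$ such that $\int_{\{\chi=\ell\}}|\na\Phi^M|<\eta$ and, along a subsequence, $\Phi_k\to\Phi$ uniformly on $\{\chi=\ell\}$. Under $(H_1)$, let $D$ be the component of $\{\chi>\ell\}$ that contains $K$.

Under $(H_2)$, first redefine $\chi=1$ for $r\ge\rho_0$. For almost every $s$ we have $\osc_{Z_s}\Phi\le\sigma\ol{|\p_z\Phi|}(s)\le\sigma\ol{|\we||\ov|}(s)$. By \eqref{dyad}, the mean of the last quantity over $N<s<2N$ is $O(N^{-1}\log N)$. So we can choose $s$, with $K\subset B_s$, such that $\osc_{Z_s}\Phi<\eta$ and a further subsequence converges uniformly on $Z_s$. Let $D$ be the component of $\{\chi>\ell\}\cap B_s$ that contains $K$.

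In both cases $D\Subset\DD$ is a smooth connected domain. Its boundary consists of finitely many Jordan curves $\Sigma_i$, and each $\Sigma_i$ is the whole boundary of one component $D_i$ of $\R^2\setminus\ol D$. The sets $\Phi(\Sigma_i)$ are compact intervals, and their parts below $M$ have total length less than $2\eta$. Choose an open set $\mathcal O\subset\R$ containing these intervals, with $|\mathcal O\cap(t,M)|<2\eta$. Define
\[
g(\xi)=\big|\big((t,M)\setminus\mathcal O\big)\cap(-\infty,\xi)\big|.
\]
Then $g'\in\{0,1\}$ almost everywhere, and
\[
0\le\min((\xi-t)_+,\delta)-g(\xi)\le2\eta.
\]
On an open interval containing $\Phi(\Sigma_i)$, the function $g$ equals a constant $g_i$. For large $k$ that interval contains $\Phi_k(\Sigma_i)$. So
\[
\gamma_k=g(\Phi_k)\ \text{ in }D,\qquad\gamma_k=g_i\ \text{ in }D_i
\]
defines a bounded helical function in $W^{1,2}_\loc$. Define $\gamma$ in the same way from $\Phi$. Then $\gamma_k\to\gamma$ almost everywhere.

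\smallskip
\emph{Step 2: an identity for the approximations.}
We test \eqref{scaled} with $\gamma_k\ve_k$. To justify this, fix a smooth helical function $\gamma^0$, equal to $g_i$ on each $D_i$. The field $(\gamma_k-\gamma^0)\ve_k$ belongs to $W^{1,2}$ and has compact support in $\Om_{R_k}$, so it is admissible. The field $\gamma^0\ve_k$ is a limit of fields $\gamma^0\ph_j$, with $\ph_j$ smooth, solenoidal and compactly supported. Their divergences are supported in the closure of $\widetilde D$, so the pressure is needed only there.

The force contributes
\[
\e_k^2\Big(\langle\fe_\Ab,\gamma^0\ve_k\rangle+\int Q\,\ve_k\cdot\na\gamma^0+\int(\gamma_k-\gamma^0)\he\cdot\ve_k\Big)=O(\e_k^2).
\]
The pressure term vanishes. Indeed, let $\Xi'(\xi)=\xi g'(\xi)$. Then
\[
\int\Phi_k\,\ve_k\cdot\na\gamma_k=\int_{\widetilde D}\ve_k\cdot\na\,\Xi(\Phi_k)=0,
\]
because $\Xi(\Phi_k)$ is constant on each torus $\widetilde\Sigma_i$ and $\ve_k$ has zero flux through it. Dividing by $\nu_k$, we obtain
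\[
\int\gamma_k|\ov_k|^2+\int\na\gamma_k\cdot(\ve_k\times\ov_k)=-\la_k\int\gamma_k\Ab\cdot(\ve_k\times\ov_k)+O(\e_k).
\]
Next substitute $\ve_k\times\ov_k=\na\Phi_k+\nu_k\curl\ov_k-\Yb_k$ in the second integral. We have $\int\na\gamma_k\cdot\curl\ov_k=0$ and $\na\gamma_k\cdot\na\Phi_k=|\na\gamma_k|^2$. Hence
\begin{equation}\label{ident}
\int|\na\gamma_k|^2+\int\gamma_k\big(|\ov_k|^2+\la_k\Ab\cdot(\ve_k\times\ov_k)\big)=\int\na\gamma_k\cdot\Yb_k+O(\e_k).
\end{equation}

\smallskip
\emph{Step 3: the limit $k\to\infty$.}
By \eqref{ident} and \eqref{Y}, the gradients $\na\gamma_k$ are bounded in $L^2$, and the right-hand side of \eqref{ident} tends to zero. Under $(H_1)$, we drop the term $\gamma_k|\ov_k|^2\ge0$ and use \eqref{comp} and \eqref{euler}. This gives
\[
\int|\na\gamma|^2\le-\la_0\int_\Om\gamma\,\Ab\cdot\na\Phi\le\int_\Om b\,\gamma|\na\Phi|.
\]

Under $(H_2)$, the function $\gamma_k$ is a constant in $[0,\delta]$ for $r>s$. We apply Lemma \ref{sink} in that region and get
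\[
\int|\na\gamma|^2\le-\la_0\int_{\Om_s}\gamma\,\Ab\cdot\na\Phi+C\delta\eta.
\]
Choose $\rho\in(\rho_0,\rho_0+1)$ such that $\max_{Z_\rho}\psi_t\le C\|\psi_t\|_{W^{1,1}(\Lambda)}$, and such that \eqref{maxlim} holds if $\alpha<0$. Put $G(\xi)=\int_{-\infty}^\xi g$. Then $G$ is nondecreasing and $0\le G(\xi)\le\frac12(\xi-t)_+^2$. For either sign of $\alpha$,
\[
-\int_{\rho<r<s}\gamma\,\Ab\cdot\na\Phi=2\pi\sigma\alpha\Big(\ol{G(\Phi)}(\rho)-\ol{G(\Phi)}(s)\Big)\le\pi\sigma|\alpha|\max_{Z_\rho}\psi_t^2.
\]
Thus in both cases
\begin{equation}\label{step3}
\int|\na\gamma|^2\le\int_\Om b\,\gamma|\na\Phi|+C\|\psi_t\|_{W^{1,1}(\Lambda)}^2+C\delta\eta.
\end{equation}

\smallskip
\emph{Step 4: removing $K$, $\eta$ and $\delta$.}
Let $K$ exhaust $\DD$ and let $\eta\to0$. Then $\gamma\to\min(\psi_t,\delta)$ almost everywhere in $\DD$. Also $0\le\gamma\le\delta$, $\na\gamma=0$ outside $\DD$, and $b|\na\Phi|\le b|\we||\ov|\in L^1(\Om)$. A weak limit of the functions $\gamma$ is therefore an extension $\gamma^\delta$ of $\min(\psi_t,\delta)$ to $\R^2$, with $\na\gamma^\delta=0$ outside $\DD$. By \eqref{step3},
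\begin{equation}\label{step4}
\int|\na\gamma^\delta|^2\le\int_\Om b\,\psi_t|\na\psi_t|+C\|\psi_t\|_{W^{1,1}(\Lambda)}^2.
\end{equation}

It remains to see that the right-hand side is finite. For every $m\in(2,\infty)$, \eqref{dyad} gives $\|\we\|_{L^m(B_\rho)}\le C\rho^{2/m}\log\rho$ for large $\rho$. Since $|\na\gamma^\delta|\le|\we||\ov|$, a second application of \eqref{dyad}, with $E\Subset\DD$, gives
\[
\|\gamma^\delta\|_{L^m(B_\rho)}\le C\rho^{2/m}\log^2\rho
\]
uniformly in $\delta$. It follows that $\psi_t|\we|/(1+r)\in L^m(\DD)$ for all such $m$. Hence $b\,\psi_t|\we||\ov|\in L^1(\Om)$. Letting $\delta\to\infty$ in \eqref{step4} completes the proof.
\end{proof}

\begin{lemma}\label{const}
The function $\Phi$ is constant in $\Om$.
\end{lemma}

\begin{proof}
Suppose not, and let $t^*=\esssup\Phi\in(-\infty,\infty]$. For all $t<t^*$ close to $t^*$, the function $\psi_t$ vanishes on one fixed bounded set $E\subset\DD$ of positive measure. Let $B$ be a disc containing $E$ and $\Lambda$. Take $1/m+1/q=1/2$. By \eqref{weight} and Poincar\'e's inequality, the extension of $\psi_t$ satisfies
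\[
\|\psi_t/(1+r)\|_{L^m}\le C\|\na\psi_t\|_{L^2},\qquad\|\psi_t\|_{W^{1,1}(\Lambda)}\le C\|\na\psi_t\|_{L^1(B)}.
\]
Its gradient vanishes almost everywhere outside $E_t=\{y\in\DD:t<\Phi(y)<t^*\}$. So \eqref{keyineq} and H\"older's inequality give
\[
\|\na\psi_t\|_{L^2}^2\le C\big(\|(1+r)b\|_{L^q(E_t)}+|E_t\cap B|\big)\|\na\psi_t\|_{L^2}^2.
\]
As $t\uparrow t^*$, the sets $E_t$ decrease to the empty set, so the coefficient tends to zero. Thus $\na\psi_t=0$ for some $t<t^*$. Then $\psi_t=0$, which contradicts the definition of $t^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{const} and \eqref{euler}, $\we\times\ov=0$. Under $(H_1)$, \eqref{energy} and \eqref{comp} give
\[
1=-\la_0\int\Ab\cdot(\we\times\ov)=0,
\]
a contradiction.

Under $(H_2)$, choose $s>\rho_0$ and a subsequence along which $\Phi_k$ converges uniformly on $Z_s$. By \eqref{comp}, $\int_{\Om_s}\Ab\cdot(\ve_k\times\ov_k)\to0$. So \eqref{energy} becomes
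\begin{equation}\label{last}
1=-\la_k\int_{r>s}\Ab\cdot(\ve_k\times\ov_k)+o(1).
\end{equation}
If $\alpha<0$, this contradicts the last assertion of Lemma \ref{sink}, since $\osc_{Z_s}\Phi=0$.

Let $\alpha\ge0$. Then \eqref{last}, \eqref{sinkineq} and $\|\ov_k\|_{L^2}=1$ show that $\int_{\Om_s}|\ov_k|^2\to0$. Since $s$ can be arbitrarily large, $\ov=0$, and hence $\we=0$. By compactness of the trace, $\ol{|\ve_k|^2}(s)\to0$. Now \eqref{last}, \eqref{far1}, \eqref{far2} and \eqref{wirt} give
\[
1\le2\pi\sigma\alpha\limsup_k\int_s^{R_k}\ol{v_{k,r}^2}\,\frac{dr}r\le\frac{\alpha\kappa^2}{s^2}.
\]
This is false for large $s$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{apriori} and the Leray--Schauder theorem, for every large $R$ problem \eqref{approx} with $\la=1$ has a solution $\hat\ve_R$ with $\|\na\hat\ve_R\|_{L^2}<J_0$. Along a sequence $R\to\infty$, these fields converge weakly in $V$ and strongly in $L^4_\loc$ to some $\hat\ve$. Then $\ue=\Ab+\hat\ve$ is a helical weak solution.

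If $\DD$ is bounded, then $\Om_R=\Om$ for large $R$. So the bound of Proposition \ref{apriori} applies to every helical weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In cases (i) and (ii), the same argument gives a helical weak solution $\ue$. By Lemma \ref{limit}, it tends uniformly to $c_*\ee_z$ for some $c_*$. This proves (ii).

Let $\alpha<0$. By Lemma \ref{outer} with $\la=1$, the constants $\mu$ of the fields $\Ab+\hat\ve_R$ tend to $\alpha c$. Averaging the definition of $\mu$ over $\rho_0<r<\rho_0+1$, we see that they also tend to the constant $\mu$ of $\ue$. Lemma \ref{limit} with $\beta=-\alpha$ now gives $c_*=c$. This proves (i).

For (iii), let $\alpha\ge0$, and take $\Om=\{r>\rho\}$ with $\rho\ge1$ and $\rho^2\ge2\alpha\kappa^2$. The field $\Ub_0=\alpha\ee_r/r+\ee_z$ solves \eqref{NS} with $\fe=0$ and $\mathbf a=\Ub_0|_{Z_\rho}$. Let $\ue$ be any helical solution with the same data and finite Dirichlet integral. Put $\ve=\ue-\Ub_0$, and let $p_1$ be the difference of the pressures.

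The field $\ue$ is smooth up to the boundary, and it is bounded by Lemma \ref{limit}. Summing the interior Stokes estimates over unit balls gives $\na p_1\in L^2(\Om)$. Multiplying the equation for $\ve$ by $\ve$, we get
\[
\int_{\Om_s}\Big(|\na\ve|^2+\alpha\frac{v_\theta^2-v_r^2}{r^2}\Big)+\frac\alpha{2s}\int_{Z_s}|\ve|^2\,dS
=\int_{Z_s}\Big(\ve\cdot\p_r\ve-\big(p_1+\tfrac12|\ve|^2\big)v_r\Big)dS.
\]
Since $\ol v_r=0$, inequality \eqref{wirt} shows that the left-hand side is at least $\frac12\int_{\Om_s}|\na\ve|^2$. It also shows that the right-hand side is at most
\[
Cs^{1/2}\|\na\ve\|_{L^2(Z_s)}+C\big(\|\na p_1\|_{L^2(Z_s)}^2+\|\na\ve\|_{L^2(Z_s)}^2\big).
\]
This tends to zero along some sequence $s\to\infty$, because $\na\ve$ and $\na p_1$ are square integrable. Hence $\ue=\Ub_0$.
\end{proof}

\end{document}
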